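\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Sone{\mathbb{S}^1}
\newcommand\cA{\mathcal{A}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cW{\mathcal{W}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}

\begin{document}

\baselineskip=17pt

\title[Projections of nilfactors]{Projections of nilfactors and factors of pro-nilsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The class of ergodic $k$-step pro-nilsystems is closed under factors. Van Den Eeckhaut and Jamneshan recently proved this without the Host--Kra structure theorem, by studying the geometry of subnilmanifolds. We give a shorter proof, in which that geometry is replaced by an elementary property of relative eigenfunctions and inverse limits appear only in a final approximation. The argument proves more: in any ergodic system, conditional expectation onto any factor sends the functions on a $k$-step nilfactor to functions on another $k$-step nilfactor.
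\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a nilpotent Lie group of step at most $k$, not necessarily connected, and let $\Gamma$ be a discrete cocompact subgroup. Translation by an element of $G$ preserves the Haar probability measure on $G/\Gamma$, and the resulting system is called a $k$-step nilsystem. Countable measure-theoretic inverse limits of such systems are called $k$-step pro-nilsystems.

As in \cite{hk-book}, systems $(X,\mu,T)$ are invertible and are defined on standard probability spaces. We identify a factor with the corresponding invariant sub-sigma-algebra of the sigma-algebra $\cX$ of $X$, and we work modulo null sets. The integer $k\geq1$ is fixed, and a \emph{nilfactor} is a factor isomorphic to a $k$-step nilsystem. Thus a system is a $k$-step pro-nilsystem exactly when an increasing sequence of nilfactors generates its sigma-algebra.

The interest in these systems comes from the work of Host and Kra \cite{hk} and of Ziegler \cite{ziegler}, where they appear as characteristic factors for multiple ergodic averages. The structure theorem of \cite{hk} identifies the ergodic $k$-step pro-nilsystems with the ergodic systems of order $k$, that is, those on which the seminorm $\|\cdot\|_{U^{k+1}}$ is a norm. Factors inherit the latter property, and this was the first proof of the following result.

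\begin{theorem}\label{thm-main}
If $(X,\mu,T)$ is an ergodic $k$-step pro-nilsystem, then so is each of its factors.
\end{theorem}

Tao \cite{tao} and Host and Kra \cite[p.~221]{hk-book} pointed out the lack of a proof that avoids the structure theorem. Such a proof is what is needed to complete Tao's deduction \cite{tao} of the structure theorem from the inverse theorem of Green, Tao, and Ziegler \cite{gtz}. One was found by Van Den Eeckhaut and Jamneshan \cite{ej}; the thesis \cite{thesis} gives an expanded account. They show that a nilmanifold has no small subnilmanifolds in an averaged sense, and deduce that ergodic self-joinings of a nilsystem near the diagonal are graphs. They also use the algebraic form of factor maps between nilsystems to build a tower of compact abelian group extensions on the inverse limit.

The proof in this note needs neither the geometry of subnilmanifolds nor the tower on the inverse limit. It uses nilsystems only through three classical facts.

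\begin{enumerate}
\item[(N1)] An ergodic $k$-step nilsystem $Z_k$ has a tower of factors $Z_k\to\dots\to Z_0=\{*\}$ in which each extension $Z_j\to Z_{j-1}$ is isomorphic to a skew product $(z,g)\mapsto(Tz,g+\rho_j(z))$ on $Z_{j-1}\times K_j$, with $K_j$ a compact abelian Lie group \cite[Chapter~11, Section~1]{hk-book}.
\item[(N2)] An ergodic joining of two $k$-step nilsystems is isomorphic to a $k$-step nilsystem \cite[Chapter~11, Proposition~15]{hk-book}. Hence, in an ergodic system, the join of finitely many nilfactors is a nilfactor.
\item[(N3)] A factor of an ergodic $k$-step nilsystem is isomorphic to a $k$-step nilsystem (Parry \cite{parry}; see \cite[Chapter~13, Theorem~11]{hk-book}).
\end{enumerate}

These facts do not involve inverse limits or depend on the structure theorem, and all three are also quoted as background in \cite{ej}. No result proved in \cite{ej} or \cite{thesis} is used.

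\subsection{Outline of the proof of Theorem \ref{thm-main}}

We deduce Theorem~\ref{thm-main} by $L^2$-approximation from a statement about a single nilfactor of an arbitrary ergodic system.

\begin{theorem}\label{thm-projection}
Let $\cY$ be a factor and $\cN$ a nilfactor of an ergodic system. Then there is a nilfactor $\cM\subseteq\cY$ such that
\[
\E(f\mid\cY)\in L^2(\cM)\qquad\text{for every } f\in L^2(\cN).
\]
\end{theorem}

By (N1), the factor $\cN$ is generated by finitely many circle-valued functions, each an eigenfunction relative to its predecessors. Adjoining them to $\cY$ one at a time expresses $\E(f\mid\cY)$ as the result of finitely many averages, each over a closed subgroup of the circle acting by automorphisms. It remains to see that the translates of a nilfactor under such an action all lie in one nilfactor. This follows from compactness and one observation: a factor that correlates with each of the generating eigenfunctions contains all of them (Lemma~\ref{lem-rigidity}).

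Several ingredients come from earlier work. Descending along the joins of $\cY$ with a tower is the method of \cite[Chapter~13, Theorem~11]{hk-book} and of \cite[Section~5]{ej}. The idea of joining finitely many translates of a nilfactor, intersecting with $\cY$, and averaging is from \cite[Section~4]{ej}. Lemmas~\ref{lem-dichotomy} and~\ref{lem-rotations} belong to the classical theory of skew products \cite{anzai,furstenberg,zimmer}, and we include their proofs. The simplification has two sources. Lemma~\ref{lem-rigidity} takes the place of \cite[Sections~2 and~3]{ej}, and treating one nilfactor at a time makes \cite[Proposition~5.1]{ej} unnecessary.

\section{Rigidity of chains of eigenfunctions}\label{sec-chains}

From now on $(X,\mu,T)$ is an ergodic system. We write $Tf=f\circ T$, and $\Sone$ denotes the unit circle in $\mathbb C$.

\begin{definition}[Eigenfunctions and chains]
A measurable function $\phi\colon X\to\Sone$ is an \emph{eigenfunction over} a factor $\cA$ if $T\phi/\phi$ is $\cA$-measurable. A \emph{chain} is a finite sequence $\phi_1,\dots,\phi_m$ in which each $\phi_r$ is an eigenfunction over $\sigma(\phi_1,\dots,\phi_{r-1})$. For $r=1$ this means the trivial factor.
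\end{definition}

If $T\phi=\rho\phi$ with $\rho$ measurable with respect to $\cA$, then $T^{-1}\phi=\phi/T^{-1}\rho$, so $\cA\vee\sigma(\phi)$ is a factor. In particular, the sigma-algebras in the definition of a chain are factors. An eigenfunction over $\cA$ is also one over every larger factor, and so are its integer powers.

Every nilfactor is generated by a chain. Indeed, in (N1) the dual of $K_j$ is finitely generated, so finitely many characters $\chi$ separate the points of $K_j$. The functions $(z,g)\mapsto\chi(g)$ are eigenfunctions over $Z_{j-1}$, and together with $Z_{j-1}$ they generate $Z_j$. Listing them for $j=1,\dots,k$ in turn gives the chain.

\begin{lemma}\label{lem-dichotomy}
If $\phi$ is an eigenfunction over a factor $\cA$, then either $\E(\phi\mid\cA)=0$ or $\phi$ is $\cA$-measurable.
\end{lemma}

\begin{proof}
Put $\rho=T\phi/\phi$ and $h=\E(\phi\mid\cA)$. Then $Th=\E(\rho\phi\mid\cA)=\rho h$, so $h/\phi$ is invariant. By ergodicity, $h=c\phi$ for a constant $c$. If $c\neq0$, then $\phi=h/c$ is $\cA$-measurable.
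\end{proof}

\begin{lemma}[Rigidity of chains]\label{lem-rigidity}
Let $\phi_1,\dots,\phi_m$ be a chain, and let $\cA$ be a factor with $\E(\phi_r\mid\cA)\neq0$ for all $r$. Then $\sigma(\phi_1,\dots,\phi_m)\subseteq\cA$.
\end{lemma}

\begin{proof}
Use induction on $r$. If $\phi_1,\dots,\phi_{r-1}$ are $\cA$-measurable, then $\phi_r$ is an eigenfunction over $\cA$, and it is $\cA$-measurable by Lemma~\ref{lem-dichotomy}.
\end{proof}

\begin{remark}
Although we do not need it, the local rigidity theorem \cite[Proposition~1.4]{ej} follows from this lemma. Suppose that a chain $\phi_1,\dots,\phi_m$ generates the nilsystem $X$, and let $\lambda$ be an ergodic self-joining with
\[
\int\phi_r(x)\overline{\phi_r(x')}\,d\lambda(x,x')\neq0\qquad(1\leq r\leq m).
\]
By Lemma~\ref{lem-rigidity}, each coordinate factor of $(X\times X,\lambda)$ contains the other, so $\lambda$ is the graph joining of an automorphism. The displayed integrals equal $1$ at the diagonal joining. They are weak-* continuous on the set of self-joinings, as one sees by approximating $\phi_r$ in $L^2(\mu)$ by continuous functions. The condition therefore holds near the diagonal joining.
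\end{remark}

\section{A special case}\label{sec-special}

We first prove Theorem~\ref{thm-projection} when $\cN$ lies in an extension of $\cY$ by one eigenfunction. On such an extension, conditional expectation is an average over automorphisms.

\begin{lemma}\label{lem-rotations}
Suppose that $\cX=\cY\vee\sigma(\phi)$, where $\phi$ is an eigenfunction over the factor $\cY$. Then some closed subgroup $K\leq\Sone$ acts on $(X,\mu,T)$ by automorphisms $V_u$ such that, for every $f\in L^2(\mu)$, the map $u\mapsto f\circ V_u$ is continuous from $K$ to $L^2(\mu)$ and
\begin{equation}\label{eq-average}
\E(f\mid\cY)=\int_K f\circ V_u\,dm_K(u),
\end{equation}
where $m_K$ is the Haar probability measure of $K$.
\end{lemma}

\begin{proof}
Let $\pi\colon X\to(Y,\nu,S)$ be the factor map associated with $\cY$, and write $T\phi/\phi=\rho\circ\pi$. Since $(\pi,\phi)$ generates $\cX$, we may use this map to assume that
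\[
X=Y\times\Sone,\qquad T(y,z)=(Sy,\rho(y)z),\qquad\phi(y,z)=z.
\]
Here $\mu$ need not be a product measure. The integers $n$ for which $\phi^n$ is $\cY$-measurable modulo $\mu$-null sets form a subgroup $q\Z$, with $q\geq0$. Set
\[
K=\{u\in\Sone:u^q=1\},\qquad V_u(y,z)=(y,uz)\quad(u\in K),
\]
so that $K=\Sone$ when $q=0$. Each $V_u$ commutes with $T$.

Call $f(y,z)=g(y)z^n$, with $g$ bounded and measurable and $n\in\Z$, a monomial. The monomials include the constants, are closed under products and conjugation, and generate the product sigma-algebra. By the monotone class theorem, their integrals determine a probability measure on $Y\times\Sone$, and their span is dense in $L^2(\mu)$.

For such a monomial, $f\circ V_u=u^nf$. If $n\in q\Z$, then $u^n=1$ on $K$, and both sides of \eqref{eq-average} equal $f$. If $n\notin q\Z$, both sides vanish: the left by Lemma~\ref{lem-dichotomy} applied to $\phi^n$, and the right because $u\mapsto u^n$ is a non-trivial character of $K$. In the first case $f\circ V_u=f$, and in the second $\int f\,d\mu=0$. In either case $\int f\circ V_u\,d\mu=\int f\,d\mu$, so $V_u$ preserves $\mu$.

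Continuity in $u$ is clear for monomials. It extends, together with \eqref{eq-average}, to all of $L^2(\mu)$ by linearity and density, since the operators involved are contractions.
\end{proof}

\begin{proposition}[One eigenfunction]\label{prop-special}
Let $\phi$ be an eigenfunction over a factor $\cY$, and let $\cN\subseteq\cY\vee\sigma(\phi)$ be a nilfactor. Then there is a nilfactor $\cM\subseteq\cY$ such that $\E(\,\cdot\mid\cY)$ maps $L^2(\cN)$ into $L^2(\cM)$.
\end{proposition}

\begin{proof}
Passing to a factor, we may assume that $\cX=\cY\vee\sigma(\phi)$. Take $K$ and $V_u$ from Lemma~\ref{lem-rotations}, and let $\psi_1,\dots,\psi_\ell$ be a chain generating $\cN$. Since $V_u$ is an automorphism, $\cN_u:=V_u^{-1}\cN$ is a nilfactor, generated by the chain $\psi_1\circ V_u,\dots,\psi_\ell\circ V_u$.

For $v\in K$, the set
\[
U_v=\bigl\{u\in K:\langle\psi_r\circ V_u,\psi_r\circ V_v\rangle_{L^2(\mu)}\neq0\text{ for }1\leq r\leq\ell\bigr\}
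\]
is open and contains $v$. If $u\in U_v$, then no $\psi_r\circ V_u$ is orthogonal to $L^2(\cN_v)$, so $\cN_u\subseteq\cN_v$ by Lemma~\ref{lem-rigidity}. By compactness, finitely many sets $U_{v_1},\dots,U_{v_s}$ cover $K$. Hence
\[
\widetilde\cN=\cN_{v_1}\vee\dots\vee\cN_{v_s}
\]
contains every $\cN_u$. It is a nilfactor by (N2), and so $\cM=\widetilde\cN\cap\cY$ is a nilfactor by (N3).

Let $f\in L^2(\cN)$. All the functions $f\circ V_u$ lie in the closed subspace $L^2(\widetilde\cN)$, and by \eqref{eq-average} so does $\E(f\mid\cY)$. This function is also $\cY$-measurable, so it belongs to $L^2(\cM)$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

Finitely many applications of the special case give Theorem~\ref{thm-projection}, from which the main theorem follows.

\begin{proof}[Proof of Theorem~\ref{thm-projection}]
Fix a chain $\phi_1,\dots,\phi_m$ generating $\cN$, and put
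\[
\cY_r=\cY\vee\sigma(\phi_1,\dots,\phi_r)\qquad(0\leq r\leq m).
\]
For $r\geq1$, the function $\phi_r$ is an eigenfunction over $\cY_{r-1}$, and $\cY_r=\cY_{r-1}\vee\sigma(\phi_r)$.

We choose nilfactors $\cM_r\subseteq\cY_r$ for $r=m,\dots,0$, starting with $\cM_m=\cN$. Given $\cM_r$ with $r\geq1$, Proposition~\ref{prop-special} provides a nilfactor $\cM_{r-1}\subseteq\cY_{r-1}$ such that $\E(\,\cdot\mid\cY_{r-1})$ maps $L^2(\cM_r)$ into $L^2(\cM_{r-1})$. Since the factors $\cY_r$ are nested and $\cY_0=\cY$, the composition of these maps is the restriction of $\E(\,\cdot\mid\cY)$ to $L^2(\cN)$. Thus $\cM=\cM_0$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\cX_1\subseteq\cX_2\subseteq\cdots$ be nilfactors generating $\cX$, and let $\cY$ be a factor. It is ergodic because $X$ is. Let $\cM_i\subseteq\cY$ be the nilfactor given by Theorem~\ref{thm-projection} for $\cN=\cX_i$. By (N2), the joins $\cW_i=\cM_1\vee\dots\vee\cM_i$ form an increasing sequence of nilfactors contained in $\cY$.

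For $f\in L^2(\cY)$, the function $f_i=\E\bigl(\E(f\mid\cX_i)\mid\cY\bigr)$ lies in $L^2(\cW_i)$, and
\[
\|f_i-f\|_{L^2(\mu)}\leq\|\E(f\mid\cX_i)-f\|_{L^2(\mu)}\longrightarrow0.
\]
Therefore $\cY=\bigvee_i\cW_i$, which exhibits $\cY$ as a $k$-step pro-nilsystem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{anzai}
H.~Anzai, \emph{Ergodic skew product transformations on the torus}, Osaka Math. J. \textbf{3} (1951), 83--99.

\bibitem{furstenberg}
H.~Furstenberg, \emph{Strict ergodicity and transformation of the torus}, Amer. J. Math. \textbf{83} (1961), 573--601.

\bibitem{gtz}
B.~Green, T.~Tao, and T.~Ziegler, \emph{An inverse theorem for the Gowers $U^{s+1}[N]$-norm}, Ann. of Math. (2) \textbf{176} (2012), 1231--1372.

\bibitem{hk}
B.~Host and B.~Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. (2) \textbf{161} (2005), 397--488.

\bibitem{hk-book}
B.~Host and B.~Kra, \emph{Nilpotent structures in ergodic theory}, Mathematical Surveys and Monographs, vol.~236, American Mathematical Society, Providence, RI, 2018.

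\bibitem{parry}
W.~Parry, \emph{Dynamical representations in nilmanifolds}, Compositio Math. \textbf{26} (1973), 159--174.

\bibitem{tao}
T.~Tao, \emph{Deducing a weak ergodic inverse theorem from a combinatorial inverse theorem}, blog post, What's new, 2015.

\bibitem{thesis}
P.~Van Den Eeckhaut, \emph{Factor-closure of pro-nilsystems via local rigidity of nilsystems}, Master's thesis, University of Bonn, 2026, arXiv:2608.26179.

\bibitem{ej}
P.~Van Den Eeckhaut and A.~Jamneshan, \emph{Local rigidity of self-joinings and factors of pro-nilsystems}, preprint, 2026, arXiv:2604.02089.

\bibitem{ziegler}
T.~Ziegler, \emph{Universal characteristic factors and Furstenberg averages}, J. Amer. Math. Soc. \textbf{20} (2007), 53--97.

\bibitem{zimmer}
R.~J.~Zimmer, \emph{Extensions of ergodic group actions}, Illinois J. Math. \textbf{20} (1976), 373--409.

\end{thebibliography}

\end{document}
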